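\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\CH}{CH}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Generators of ideals in Pr\"ufer domains]{KRONECKER FUNCTION RINGS AND THE NUMBER OF GENERATORS OF IDEALS IN PR\"UFER DOMAINS}
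\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1960s Gilmer asked whether every finitely generated ideal of a Pr\"ufer domain can be generated by two elements. The counterexamples of Sch\"ulting, Swan and Kucharz come from real algebraic geometry, and they left the question open in positive characteristic.

We answer it in every characteristic, using two variants of the Kronecker function ring. For Pr\"ufer domains of function fields in $n\geq2$ variables over a field $k$, the largest number of generators that an ideal can require is $n$ if $k$ is algebraically closed, and $n+1$ otherwise. Two generators suffice in every Pr\"ufer overring of $\ZZ[X]$. On the other hand, in each characteristic there is an $n$-dimensional Pr\"ufer domain with an ideal all of whose powers require $n+1$ generators.
\end{abstract}

\maketitle

\section{Introduction}

The Kronecker function ring makes all finitely generated ideals principal at once. Suppose that a domain $D$, with quotient field $K$, is the intersection of a family $\cW$ of valuation overrings, and let $\star$ be the operation $E\mapsto\bigcap_{W\in\cW}EW$. Then
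\[
\Kr(D,\star)=\bigcap\{W(X)\mid W\in\cW\},
\]
where $W(X)$ is the trivial extension of $W$ to $K(X)$. In this ring the ideal $(a_0,\dots,a_m)$ is generated by the polynomial $a_0+a_1X+\dots+a_mX^m$ \cite[Section 32]{G}. Fontana and Loper \cite{FL} compared this ring, for an arbitrary semistar operation, with the corresponding Nagata ring. They showed how closure operations on $D$, and the valuation overrings attached to them, are recovered from these two function rings.

In a Pr\"ufer domain the nonzero finitely generated ideals are only required to be invertible. Around 1964, Gilmer asked whether they are always generated by two elements, as they are in a Dedekind domain (see \cite{Sw} and \cite{OR} for the history). Heitmann \cite{H1} proved that $n+1$ generators suffice in Krull dimension $n$. In 1979, Sch\"ulting \cite{Sc} found an ideal requiring three generators in the real holomorphy ring of $\mathbb R(x,y)$. Swan \cite{Sw} then showed that Heitmann's bound is attained for every $n$, and Kucharz \cite{Ku} obtained such examples in real holomorphy rings of function fields. A further treatment is given by Olberding and Roitman \cite{OR}; see also \cite{O}.

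All these examples have formally real quotient fields. To our knowledge, Gilmer's question has remained open for Pr\"ufer domains of positive characteristic, and for those containing an algebraically closed field.

In the present paper we settle both cases and find the exact bound for function fields. Let $g(k,n)$ be the largest number of generators required by a finitely generated ideal of a Pr\"ufer domain which contains the field $k$ and whose quotient field is a function field in $n\geq1$ variables over $k$. We prove that
\[
g(k,n)=\begin{cases} n&\text{if $k$ is algebraically closed and $n\geq2$,}\\ n+1&\text{otherwise.}\end{cases}
\]
Our examples use the mechanism of the Kronecker function ring, weakened so that ideals become invertible without becoming principal. What remains of an ideal is then measured by Chern classes.

In Section 2 we isolate the two properties of $\Kr(D,\star)$ that we imitate, and we collect some facts about Chow groups.

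In Section 3 the Kronecker polynomial is replaced by a binary form without nontrivial zeros. The resulting Pr\"ufer domains are due to Dress \cite{D}, Gilmer \cite{G2} and Roquette \cite{Ro}. What is new is the lower bound for the number of generators, valid over every field that is not algebraically closed. It rests on degrees of zero-cycles modulo the degree of the form. This device generalizes the parity arguments of the real case, and Mohan Kumar \cite{MK2} used it to construct stably free modules.

In Section 4 we prove two upper bounds. The first improves Heitmann's bound for function fields over an algebraically closed field. As in Murthy's work on affine algebras \cite{Mu}, the obstruction is a zero-cycle; we remove it by moving it to infinitely near points. The second says that two generators suffice in every Pr\"ufer overring of $D[X]$, where $D$ is a Dedekind domain. For the ring of integer-valued polynomials on $\ZZ$, this is a theorem of Gilmer and Smith \cite{GS}.

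In the rings of Section 3, as in real holomorphy rings, every invertible ideal has a principal power. In the last section we show that this is not forced. There we adjoin indeterminates, as Kronecker does, and obtain in every characteristic an $n$-dimensional Pr\"ufer domain with an ideal whose powers all require $n+1$ generators. Swan \cite{Sw} also builds his examples by treating one ideal at a time. A related tower of torsors is used by H\"agg and M\"ortberg \cite{HM} to construct a B\'ezout domain that is not an elementary divisor domain.

Our references are \cite{G} for ideal theory and \cite{F} for intersection theory. Resolution of singularities is not used.

\section{Background and preliminary results}

All rings are commutative, and $k$ is a field. We write $\mu(I)$ for the least number of generators of a fractional ideal $I$. A \emph{function field in $n$ variables} over $k$ is a finitely generated extension of transcendence degree $n$. Every $k$-subalgebra of such a field has Krull dimension at most $n$.

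Recall that a domain is Pr\"ufer as soon as its nonzero two-generated ideals are invertible, and that every local overring of a Pr\"ufer domain is a valuation domain \cite[Sections 22 and 26]{G}.

\begin{rem}\label{rem:kr}
Let $D$, $\cW$ and $\star$ be as in the Introduction. Let $I=(a_0,\dots,a_m)$ be a nonzero ideal and put $g=\sum a_iX^i$. The equality $I\Kr(D,\star)=g\Kr(D,\star)$ can be read in two ways.

(a) For each $W\in\cW$, the value of $g$ in $W(X)$ is the least of the values of the $a_i$. This is the reading used in Section 3.

(b) The elements $b_j=X^j/g$ satisfy
\[
\textstyle\sum_i a_ib_i=1\qquad\text{and}\qquad a_ib_j\in\Kr(D,\star)\quad\text{for all } i,j .
\]
These relations, taken by themselves, only say that $I$ becomes invertible. In Section 5 we adjoin their general solution.
\end{rem}

The following two results are due to Heitmann \cite{H1}, \cite{H2}.

\begin{lem}\label{lem:heit}
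Let $R$ be a domain of Krull dimension at most $n$.
\begin{enumerate}
\item Every invertible ideal of $R$ is generated by $n+1$ elements.
\item Every unimodular row over $R$ of length at least $n+2$ can be carried to $(1,0,\dots,0)$ by elementary transformations.
\end{enumerate}
\end{lem}

A \emph{variety} is an integral separated scheme of finite type over $k$, possibly singular. We write $\CH_j(Y)$ for the group of $j$-dimensional cycles on $Y$ modulo rational equivalence. For a closed subset $Z\subseteq Y$ there is an exact sequence \cite[Proposition 1.8]{F}
\begin{equation}\label{eq:loc}
\CH_j(Z)\longrightarrow \CH_j(Y)\longrightarrow \CH_j(Y\setminus Z)\longrightarrow0.
\end{equation}
Chern classes act on these groups. They commute with flat pull-back and satisfy the projection formula and the Whitney formula \cite[Theorem 3.2]{F}.

\begin{lem}\label{lem:chern}
Let $Y$ be a variety.
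\begin{enumerate}
\item If a vector bundle $\cE$ of rank $r$ maps onto $\cO_Y$, then $c_r(\cE)$ acts as zero.
\item If a line bundle $\cL$ is generated by $r$ global sections, then $c_1(\cL)^r$ acts as zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the Whitney formula, since $c_1(\cO_Y)=0$. For (2), apply (1) to $(\cL^{-1})^{\oplus r}$.
\end{proof}

Let $\cL$ be a line bundle on a variety $U$, generated by sections $a_0,\dots,a_m$. We denote by
\[
J(U;a_0,\dots,a_m)\longrightarrow U
\]
the scheme of tuples $(b_0,\dots,b_m)$ of sections of $\cL^{-1}$ such that $\sum a_ib_i=1$. For $U=\PP^m$ with its homogeneous coordinates, this is Jouanolou's construction \cite{J}.

\begin{lem}\label{lem:torsor}
Put $J=J(U;a_0,\dots,a_m)$.
\begin{enumerate}
\item $J$ is a variety, and $J\to U$ is locally a product with $\mathbb A^m$.
\item The pull-back $\CH_j(U)\to\CH_{j+m}(J)$ is an isomorphism.
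\item If, for each $i$, the open set on which $a_i$ generates $\cL$ is affine, then $J$ is affine.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Where $a_i$ generates $\cL$, the equation can be solved for $b_i$.

(2) Let $\cE=(\cL^{-1})^{\oplus(m+1)}$, and let $\cE'$ be the kernel of the surjection $\cE\to\cO_U$ given by the $a_i$. Let $p\colon\PP(\cE)\to U$ and $p'\colon\PP(\cE')\to U$ be the bundles of lines, and put $\zeta=c_1(\cO(1))$. Then $J=\PP(\cE)\setminus\PP(\cE')$. By the projective bundle theorem \cite[Theorem 3.3]{F},
\[
\CH_{j+m}(\PP(\cE))=\bigoplus_{i=0}^m\zeta^i\cap p^*\CH_{j+i}(U),
\]
where each summand is isomorphic to $\CH_{j+i}(U)$. The divisor $\PP(\cE')$ is the zero scheme of a section of $\cO(1)$, so the push-forward of $p'^*\alpha$ is $\zeta\cap p^*\alpha$. By the same theorem for $\cE'$, the image of $\CH_{j+m}(\PP(\cE'))$ is the sum of the terms with $i\geq1$. Now use \eqref{eq:loc}.

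(3) For $U=\PP^m$, the scheme $J$ is the complement of the ample divisor $\sum a_ib_i=0$ in $\PP^m\times\PP^m$, so it is affine. The general case is obtained from this one by base change along the morphism $U\to\PP^m$ defined by the $a_i$. That morphism is affine by hypothesis.
\end{proof}

\section{Holomorphy rings}

Let $D$ be a subring of a field $K$. Let $f\in D[T]$ be monic of degree $d\geq2$, with no root in $K$, and let $F(a,b)=b^df(a/b)$ be the associated binary form. We set
\[
H(K,f):=\text{the integral closure in $K$ of }D[\,1/f(u)\mid u\in K\,].
\]
The next proposition is known \cite{D}, \cite{G2}, \cite{Ro}. We include the proof, which shows that $F$ plays the part of the polynomial $g$ in Remark~\ref{rem:kr}(a).

\begin{prop}\label{prop:hol}
Put $H=H(K,f)$.
\begin{enumerate}
\item A valuation ring $V$ of $K$ containing $D$ contains $H$ if and only if $f$ has no root in the residue field of $V$.
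\item If $a,b\in K$ are not both zero, then $(aH+bH)^d=F(a,b)H$.
\item $H$ is a Pr\"ufer domain with quotient field $K$, and $\Pic(H)$ is a torsion group.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $u\notin V$, then $f(u)$ is $u^d$ times a unit, so $1/f(u)\in V$. If $u\in V$, then $1/f(u)\in V$ exactly when the residue of $u$ is not a root of $f$.

(2) Let $v$ be a valuation of $K$ whose ring contains $H$. By (1) and its proof,
\[
v(F(a,b))=d\min\{v(a),v(b)\}.
\]
Since $H$ is the intersection of these valuation rings, $a^ib^{d-i}/F(a,b)\in H$ for $0\leq i\leq d$. The other inclusion is clear.

(3) By (2), both $1/f(u)$ and $u/f(u)$ lie in $H$, so $K$ is the quotient field. Also by (2), nonzero two-generated ideals are invertible. Finally, if $I^e=cH$, then $(I+aH)^e=cH+a^eH$, as one checks locally. Hence $(I+aH)^{ed}$ is principal, and we conclude by induction on the number of generators.
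\end{proof}

We now take $D=k$.

\begin{thm}\label{thm:lower}
Let $K$ be a function field in $n\geq1$ variables over $k$. Let $x_1,\dots,x_n$ be a transcendence basis and put $e=[K:k(x_1,\dots,x_n)]$. Let $f\in k[T]$ be monic and irreducible of degree $d\geq2$, with no root in $K$. Put
\[
H=H(K,f),\qquad I=H+x_1H+\dots+x_nH.
\]
If $m\geq1$ and $I^m$ is generated by $r\leq n$ elements, then $d$ divides $em^r$.
\end{thm}

\begin{proof}
Let $g_1,\dots,g_r$ generate $I^m$, and let $w_1,\dots,w_s$ be the monomials of degree at most $m$ in the $x_i$. There are relations
\begin{equation}\label{eq:rel}
w_i=\sum_jp_{ij}g_j,\qquad g_j=\sum_iq_{ji}w_i\qquad(p_{ij},q_{ji}\in H).
\end{equation}
Choose $u_1,\dots,u_t\in K$ such that all the $p_{ij}$ and $q_{ji}$ are integral over the ring $k[1/f(u_1),\dots,1/f(u_t)]$.

The points $(1:x_1:\dots:x_n)$ and $(u_l:1)$ define a morphism $\Spec K\to\PP^n\times(\PP^1)^t$. Let $Y$ be the normalization in $K$ of the closure of its image. Then $Y$ is a normal projective variety with function field $K$. It carries morphisms $\varphi_l\colon Y\to\PP^1$ and a generically finite morphism $\pi\colon Y\to\PP^n$ of degree $e$. Let $z_0\in\PP^1$ be the closed point $F=0$, and put
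\[
Z=\bigcup_l\varphi_l^{-1}(z_0),\qquad U=Y\setminus Z.
\]
The line bundle $\cL=\pi^*\cO(1)$ is isomorphic to the subsheaf of the constant sheaf $K$ generated by $1,x_1,\dots,x_n$.

\smallskip
\noindent\textbf{Claim.} \emph{The restriction of $\cL^m$ to $U$ is generated by $r$ sections.}
\smallskip

The function $1/f(T)$ is regular on $\PP^1\setminus\{z_0\}$, so each $1/f(u_l)$ is regular on $U$. Since $U$ is normal, the $p_{ij}$ and $q_{ji}$ are regular on $U$ as well. By \eqref{eq:rel}, the $g_j$ and the $w_i$ generate the same subsheaf of $K$ over $U$. The $w_i$ generate $\cL^m$, which proves the Claim.

\smallskip
Consider the class
\[
\gamma=c_1(\cL^m)^r\,c_1(\cL)^{n-r}\cap[Y]\in\CH_0(Y).
\]
By the projection formula, its degree is $em^r$. By the Claim and Lemma~\ref{lem:chern}(2), it restricts to zero on $U$. By \eqref{eq:loc}, it is therefore represented by a zero-cycle on $Z$. The residue field of every closed point of $Z$ contains that of $z_0$, which has degree $d$ over $k$. Hence $d$ divides the degree of $\gamma$.
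\end{proof}

\begin{cor}\label{cor:lower}
Let $k$ be a field that is not algebraically closed, and let $n\geq1$. There is a Pr\"ufer domain of Krull dimension $n$, containing $k$ and with quotient field $k(x_1,\dots,x_n)$, that has an ideal requiring exactly $n+1$ generators.
\end{cor}

\begin{proof}
Let $f\in k[T]$ be monic and irreducible of degree at least $2$. It has no root in $K=k(x_1,\dots,x_n)$. Theorem~\ref{thm:lower}, with $e=m=1$, gives $\mu(I)=n+1$. The same holds for any integral ideal isomorphic to $I$. We have $\dim H\leq n$, and equality follows from Lemma~\ref{lem:heit}(1).
\end{proof}

\begin{exa}
\emph{Gilmer's question has a negative answer in every characteristic, and for algebras over every field.}

Corollary~\ref{cor:lower} applies to every finite field. For instance, let $H$ be the integral closure in $\mathbb F_2(x,y)$ of the ring generated by all the elements $1/(u^2+u+1)$. Then $H$ is a Pr\"ufer domain, and $(1,x,y)H$ is not generated by two elements. For an algebraically closed field $k$, apply the corollary to $k(t)$.
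\end{exa}

The same argument works over a ring of integers, with ideal classes in place of degrees.

\begin{exa}\label{ex:arith}
\emph{A Pr\"ufer domain with quotient field $\mathbb Q(\sqrt{-23})(X)$ and an ideal that is not generated by two elements.}

Let $D$ be the ring of integers of $\mathbb Q(\sqrt{-23})$, so that $\Pic(D)\cong\ZZ/3\ZZ$. The polynomial $f=T^3-T-1$ has discriminant $-23$, and its splitting field is the Hilbert class field of $\mathbb Q(\sqrt{-23})$. A nonprincipal prime $\fp$ of $D$ does not divide $23$ and is inert in that field. Hence $f$ is irreducible modulo $\fp$.

Let $K=\mathbb Q(\sqrt{-23})(X)$ and $H=H(K,f)$. Choose a nonprincipal ideal $\fa$ of $D$, and put $I=\fa H+\fa XH$. Suppose that $\mu(I)\leq2$.

We repeat the proof of Theorem~\ref{thm:lower} over $\Spec D$, where the same intersection theory is available \cite[Section 20.1]{F}. We obtain a normal scheme $Y$, projective and birational over $\PP^1_D$, and a closed subset $Z$ whose residue fields all contain a root of $f$. The pull-back $\cL$ of $\fa\otimes\cO(1)$ is generated by two sections outside $Z$. So $\gamma=c_1(\cL)^2\cap[Y]$ is represented by closed points of $Z$.

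A closed point $z\in Z$ lying over $\fp$ pushes forward to $[k(z):D/\fp]\cdot[\fp]$ in $\Pic(D)$. This is zero, because either $\fp$ is principal or the degree is divisible by $3$. On the other hand, $c_1(\fa)^2$ and $c_1(\cO(1))^2$ act as zero by Lemma~\ref{lem:chern}(2). Thus $\gamma$ pushes forward to $\pm2[\fa]\neq0$, a contradiction.
\end{exa}

\section{Function fields and polynomial rings}

We turn to upper bounds. Until Theorem~\ref{thm:main} the field $k$ is algebraically closed. For a finite set $\Sigma$ of closed points of a variety, $\cI_\Sigma$ denotes its reduced ideal sheaf. Pull-backs of sheaves are taken as modules, not as ideals.

\begin{lem}\label{lem:move}
Let $Y$ be a variety of dimension $n\geq2$, let $\Sigma$ be a finite set of smooth closed points, and let $\pi\colon Y'\to Y$ be the blow-up of $\Sigma$. Let $\Sigma'\subseteq Y'$ consist of one closed point above each point of $\Sigma$. Let $\rho'\colon\Spec R\to Y'$ be a morphism, where $R$ is any ring, and put $\rho=\pi\rho'$.

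If a projective $R$-module $P$ maps onto $\rho^*\cI_\Sigma$, then it maps onto $\rho'^*\cI_{\Sigma'}$.
\end{lem}

\begin{proof}
Let $E$ be the exceptional divisor, with invertible ideal sheaf $\cI_E$, and define $\cK$ by the exact sequence
\begin{equation}\label{eq:K}
0\longrightarrow\cK\longrightarrow\pi^*\cI_\Sigma\longrightarrow\cI_E\longrightarrow0.
\end{equation}
This sequence is locally split, so it remains exact under every pull-back.

\smallskip
\noindent\textbf{Claim.} \emph{The sheaf $\cK$ maps onto $\cI_{\Sigma'}/\cI_E$.}
\smallskip

Let $y\in\Sigma$, let $E_y\cong\PP^{n-1}$ be the component of $E$ above it, and let $y'\in E_y$ be the point of $\Sigma'$. The restriction of \eqref{eq:K} to $E_y$ is
\[
0\longrightarrow\cK|_{E_y}\longrightarrow(\fm_y/\fm_y^2)\otimes\cO_{E_y}\longrightarrow\cO_{E_y}(1)\longrightarrow0.
\]
Choose a basis $z_1,\dots,z_n$ of $\fm_y/\fm_y^2$ such that $y'$ is given by $z_1=\dots=z_{n-1}=0$. The coefficient of $z_n$ defines a map $\cK|_{E_y}\to\cO_{E_y}$.

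On the chart $z_n\neq0$, the source has the basis $z_i\otimes1-z_n\otimes(z_i/z_n)$, $i<n$. These elements map to the $-z_i/z_n$, which generate the ideal of $y'$. On a chart $z_i\neq0$ with $i<n$, the section $z_n\otimes1-z_i\otimes(z_n/z_i)$ maps to $1$. So the image is the ideal of $y'$ in $E_y$, and the Claim follows.

\smallskip
Put $M=\rho'^*\cI_E$, an invertible $R$-module, and let $N$ be the kernel of the composite surjection $P\to\rho^*\cI_\Sigma\to M$. Then $P\cong M\oplus N$, and $N$ is projective. By \eqref{eq:K}, $N$ maps onto $\rho'^*\cK$. By the Claim, it maps onto the third term of the exact sequence
\[
M\longrightarrow\rho'^*\cI_{\Sigma'}\longrightarrow\rho'^*(\cI_{\Sigma'}/\cI_E)\longrightarrow0.
\]
Lift this map to $N\to\rho'^*\cI_{\Sigma'}$. Together with the first arrow, it gives a surjection from $M\oplus N$ onto $\rho'^*\cI_{\Sigma'}$.
\end{proof}

\begin{lem}\label{lem:escape}
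Let $y_0$ be a smooth closed point of a variety $Y$ of dimension $n\geq2$, and let $h$ be a rational function that is not regular at $y_0$. There is a finite sequence $y_0,\dots,y_j$, each $y_{i+1}$ being a closed point on the exceptional divisor of the blow-up of $y_i$, such that $1/h$ lies in the maximal ideal of $y_j$.
\end{lem}

\begin{proof}
The local ring $(S,\fm)$ of $y_0$ is factorial. Write $h=a/b$ with $a,b\in S$ coprime, and let $p$ be a prime factor of the nonunit $b$. We have $\dim S/pS\geq1$ and $a\notin pS$. So there is an irreducible curve through $y_0$ on which $p$ vanishes and $a$ does not vanish identically. Since $k$ is algebraically closed, a branch of this curve gives a local $k$-homomorphism
\[
\theta\colon S\to k[[t]]\qquad\text{with}\qquad\theta(b)=0,\quad\theta(a)\neq0.
\]

From now on we use only these two conditions and $h=a/b$, and we argue by induction on the order of $\theta(a)$. If the order is zero, then $a$ is a unit and $1/h\in\fm$.

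Otherwise $a,b\in\fm$. Choose $z\in\fm$ with $\theta(z)$ of least order. Then $\theta$ extends to $S[\fm/z]\to k[[t]]$, and the inverse image of $(t)$ is a smooth closed point $y_1$ of the blow-up, lying over $y_0$. At $y_1$ we have $h=(a/z)/(b/z)$ and $\theta(b/z)=0$, while $\theta(a/z)$ is nonzero of smaller order than $\theta(a)$. The induction hypothesis applies.
\end{proof}

\begin{thm}\label{thm:upper}
Let $K$ be a function field in $n\geq2$ variables over an algebraically closed field $k$. Let $R\supseteq k$ be a Pr\"ufer domain with quotient field $K$.
\begin{enumerate}
\item Every finitely generated projective $R$-module of rank $n$ has a free direct summand of rank one.
\item Every finitely generated ideal of $R$ is generated by $n$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $P$ be such a module. Choose a finitely generated $k$-subalgebra $A\subseteq R$ with quotient field $K$, and a projective $A$-module $P_0$ of rank $n$, with $P\cong P_0\otimes_AR$. Put $Y_0=\Spec A$.

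\smallskip
\noindent\textbf{Claim.} \emph{$P_0$ maps onto the ideal of a finite set $\Sigma_0$ of smooth closed points of $Y_0$.}
\smallskip

This is the usual Bertini argument. Let $\Lambda$ be a finite-dimensional subspace of the dual $P_0^*$ that maps onto $P_0^*/\fm^2P_0^*$ for every maximal ideal $\fm$. One may take the span of a finite set of module generators and of their products with algebra generators of $A$.

The pairs $(y,\lambda)\in Y_0\times\Lambda$ with $\lambda(y)=0$ form a variety of dimension $\dim\Lambda$. Those for which $y$ is singular, or the differential of $\lambda$ at $y$ is not invertible, lie in a proper closed subset. This subset does not dominate $\Lambda$. Hence the zero scheme of a general $\lambda$ is a finite reduced set of smooth points, which proves the Claim.

\smallskip
Let $y\in\Sigma_0$. The local ring $\cO_y$ is regular of dimension at least $2$, so it is not a valuation domain and cannot contain $R$. Choose $h_y\in R\setminus\cO_y$ and apply Lemma~\ref{lem:escape} to it. Prolonging the sequences arbitrarily, we may assume that they all have the same length $j$.

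We obtain varieties $Y_i$ and finite sets $\Sigma_i\subseteq Y_i$ of smooth points, for $0\leq i\leq j$. Here $Y_{i+1}$ is the blow-up of $\Sigma_i$, and $\Sigma_{i+1}$ has one point above each point of $\Sigma_i$. Nonzero finitely generated ideals of $R$ are invertible. By the universal property of blowing up, $\rho_0\colon\Spec R\to Y_0$ therefore lifts successively to morphisms $\rho_i\colon\Spec R\to Y_i$, all inducing the identity of $K$. By the Claim and Lemma~\ref{lem:move}, $P$ maps onto $\rho_j^*\cI_{\Sigma_j}$.

Suppose that $\rho_j$ sends a prime $\fp$ to the point of $\Sigma_j$ above $y$. Then $1/h_y\in\fp R_\fp$, which is impossible because $h_y\in R$. So the image of $\rho_j$ misses $\Sigma_j$, and $\rho_j^*\cI_{\Sigma_j}\cong R$. Thus $P$ maps onto $R$.

(2) Let $I$ be a nonzero finitely generated ideal. By (1) there is a surjection $(I^{-1})^{\oplus n}\to R$. Tensor it with $I$.
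\end{proof}

We can now determine the number $g(k,n)$ of the Introduction.

\begin{thm}\label{thm:main}
Let $k$ be any field and $n\geq1$. Then $g(k,n)=n$ if $k$ is algebraically closed and $n\geq2$. In all other cases $g(k,n)=n+1$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:heit}(1) gives $g(k,n)\leq n+1$. If $k$ is not algebraically closed, equality holds by Corollary~\ref{cor:lower}.

Let $k$ be algebraically closed. For $n=1$, the coordinate ring of an elliptic curve with one point removed is a Dedekind domain that is not principal, so $g(k,1)=2$. For $n\geq2$, Theorem~\ref{thm:upper} gives $g(k,n)\leq n$. Corollary~\ref{cor:lower}, applied to $k(t)$ and $n-1$, gives the reverse inequality.
\end{proof}

We next consider overrings of polynomial rings. Recall that an ideal $\fq\subseteq\fb$ is a \emph{reduction} of $\fb$ if $\fq\fb^N=\fb^{N+1}$ for some $N$. For nonzero finitely generated ideals of a domain, this implies that $\fq$ and $\fb$ have the same extension to every Pr\"ufer overring. Over finite residue fields a reduction with few generators may exist only for a power of $\fb$ (see \cite{FO}). The following lemma allows us to return from the powers to the ideal.

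\begin{lem}\label{lem:coprime}
Let $R$ be a domain of dimension at most $2$, and let $I$ be an invertible ideal. If $I^e$ and $I^{e'}$ are two-generated, with $e,e'$ coprime positive integers, then $I$ is two-generated.
\end{lem}

\begin{proof}
Let $KSp_0(R)$ be the Grothendieck group of finitely generated projective modules with a nondegenerate alternating form. The hyperbolic construction $\mathbb H(P)=P\oplus P^*$ induces a homomorphism $K_0(R)\to KSp_0(R)$. Put
\[
\eta(m)=[\mathbb H(I^m)]-[\mathbb H(R)]\qquad(m\in\ZZ).
\]

\smallskip
\noindent\textbf{Claim.} \emph{$I^m$ is two-generated if and only if $\eta(m)=0$.}
\smallskip

If $I^m$ is two-generated, then $I^m\oplus I^{-m}\cong R^2$. Every nondegenerate alternating form on $R^2$ is hyperbolic, so $\eta(m)=0$.

Conversely, let $\eta(m)=0$. Every symplectic module is an orthogonal summand of some $\mathbb H(R^j)$. Hence
\[
\mathbb H(I^m)\perp\mathbb H(R^j)\cong\mathbb H(R^{j+1})\qquad\text{for some } j.
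\]
Suppose that $j\geq1$. By Lemma~\ref{lem:heit}(2), the elementary group is transitive on unimodular rows of length $2j+2$. By Vaserstein's lemma \cite[Lemma 5.5]{SV}, the orbit of $(1,0,\dots,0)$ under the elementary group is contained in its orbit under the symplectic group. So the symplectic group is transitive as well. The orthogonal complement of a hyperbolic plane with first basis vector $v$ is isometric to $v^\perp/Rv$. We may therefore cancel one copy of $\mathbb H(R)$. Repeating this gives $\mathbb H(I^m)\cong\mathbb H(R)$, so $I^m$ is a quotient of $R^2$. This proves the Claim.

\smallskip
By Lemma~\ref{lem:heit}(1), there is a surjection $(I^{-1})^{\oplus3}\to R$. Its Koszul complex is exact, so $(1-[I^{-1}])^3=0$ in $K_0(R)$. Thus the third differences of $\eta$ vanish. Since $\eta(0)=0$ and $\eta(-1)=\eta(1)$, it follows that $\eta(m)=m^2\eta(1)$ for all $m$. By the Claim, $\eta(1)$ is killed by $e^2$ and by $e'^2$. Hence $\eta(1)=0$, and $I$ is two-generated.
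\end{proof}

\begin{thm}\label{thm:poly}
Let $D$ be a Dedekind domain, and let $R$ be a Pr\"ufer overring of $D[X]$. Then every finitely generated ideal of $R$ is generated by two elements.
\end{thm}

\begin{proof}
We may assume that $D$ is not a field. Then $A=D[X]$ is a regular Noetherian domain of dimension $2$, so $\dim R\leq2$ \cite[Section 30]{G}.

A nonzero finitely generated ideal of $R$ has the form $I=\fa R$, where $\fa$ is a fractional ideal of $A$. The divisorial closure $\fd=(A:(A:\fa))$ is invertible. So $\fa=\fd\fb$, where $\fb$ is an integral ideal lying in no prime of height one. Only finitely many primes $\fm_1,\dots,\fm_s$ contain $\fb$, and they are maximal of height $2$.

\smallskip
\noindent\textbf{Claim.} \emph{For each $N\geq1$ there is $e\geq1$, prime to $N$, such that $\fb^e$ has a reduction $\fq$ that is locally generated by two elements.}
\smallskip

Fix $\fm=\fm_i$. The graded algebra $G=\bigoplus_j\fb^j/\fm\fb^j$ has dimension $2$ and is generated in degree one over $A/\fm$. Given finitely many points of $\Proj G$, every sufficiently large degree contains a form vanishing at none of them.

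Choose a form $a$, of degree $e_1$ prime to $N$, that vanishes at no generic point of $\Proj G$. Its zero set is finite. Choose a form $b$, of degree $e_2$ prime to $N$, with no zero in that set. Then $a^{e_2}$ and $b^{e_1}$ have degree $e_1e_2$ and no common zero. By Nakayama's lemma, their lifts generate a reduction of $\fb^{e_1e_2}A_\fm$. Taking powers of these two elements, we may replace $e_1e_2$ by any multiple.

Hence a single $e$ prime to $N$ serves for all the $\fm_i$. The local reductions are primary to the $\fm_i$, and the intersection $\fq$ of their contractions to $A$ proves the Claim. (If $s=0$, take $\fq=A$.)

\smallskip
We now use the theorem of Sathaye \cite{Sa} and Mohan Kumar \cite{MK1}: if $A$ is a polynomial ring in one variable over a Noetherian ring of finite dimension, then a finitely generated $A$-module $M$ is generated by
\[
\max\{\mu(M_\fp)+\dim A/\fp\ \mid\ \dim A/\fp<\dim A\}
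\]
elements. The module $M=\fd^e\fq$ is principal at the primes of height one and two-generated at those of height two. Hence it is two-generated, and so is $I^e=\fd^e\fq R$.

Apply this first with $N=1$, obtaining an exponent $e$, and then with $N=e$. Lemma~\ref{lem:coprime} completes the proof.
\end{proof}

\begin{rem}
(a) Theorem~\ref{thm:poly} covers all Pr\"ufer overrings of $\ZZ[X]$, and of $k[X_1,X_2]$ for any field $k$.

(b) By Example~\ref{ex:arith}, it is not enough that $R$ contain $D$ and have the same quotient field as $D[X]$.

(c) The proof of Theorem~\ref{thm:upper} uses the finite generation of $K$ over $k$. We do not know whether the theorem holds for all extensions of transcendence degree $n$.
\end{rem}

\section{Powers of invertible ideals}

By Proposition~\ref{prop:hol}(3), the ideals of Section 3 have principal powers. To avoid this we use the second reading of the Kronecker construction, given in Remark~\ref{rem:kr}(b).

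Fix $n\geq1$. Call a dominant morphism of varieties $p\colon Y'\to Y$ \emph{$n$-faithful} if, for every vector bundle $\cE$ on $Y$ and every $r\leq n$,
\[
c_r(\cE)\cap[Y]\neq0\quad\Longrightarrow\quad c_r(p^*\cE)\cap[Y']\neq0.
\]
Composites of $n$-faithful morphisms are $n$-faithful. There are three basic examples:
\begin{itemize}
\item proper birational morphisms, by the projection formula;
\item inclusions of open sets whose complement has codimension greater than $n$, by \eqref{eq:loc};
\item the morphisms $J(U;a_0,\dots,a_m)\to U$, by Lemma~\ref{lem:torsor}(2).
\end{itemize}
An extension $A\subseteq A'$ of finitely generated $k$-domains is called $n$-faithful if $\Spec A'\to\Spec A$ is.

The second part of the next lemma uses the description of Krull dimension by iterated boundaries, due to Coquand, Lombardi and Roy \cite{CLR}.

\begin{lem}\label{lem:step}
Let $A$ be a finitely generated $k$-domain.
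\begin{enumerate}
\item Let $\fa$ be a nonzero ideal of $A$. There is an $n$-faithful extension $A\subseteq A'$ such that $\fa A'$ is invertible.
\item Let $x_0,\dots,x_n\in A$. There is an $n$-faithful extension $A\subseteq A'$ such that no $A'$-algebra has a chain of primes $\fp_0\subset\dots\subset\fp_{n+1}$ with $x_i\in\fp_{i+1}\setminus\fp_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y=\Spec A$.

(1) Let $a_0,\dots,a_m$ be nonzero generators of $\fa$, and let $U\to Y$ be the blow-up of $\fa$. The $a_i$ generate the line bundle $\fa\cO_U$, and the open set on which $a_i$ generates it is $\Spec A[\fa/a_i]$. By Lemma~\ref{lem:torsor}, $J(U;a_0,\dots,a_m)$ is an affine variety $\Spec A'$. It is $n$-faithful over $Y$. It is also flat over $U$, so $\fa A'$ is invertible.

(2) Define closed subsets of $Y$ by
\[
Z_0=Y,\qquad Z_{i+1}=V(x_i)\cap\overline{Z_i\setminus V(x_i)}.
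\]
Each $Z_{i+1}$ is nowhere dense in $Z_i$, so $Z_{n+1}$ has codimension greater than $n$. Let $a_0,\dots,a_m$ generate its ideal. Put $U=Y\setminus Z_{n+1}$, and regard the $a_i$ as generating sections of $\cO_U$. Again $J(U;a_0,\dots,a_m)$ is an affine variety $\Spec A'$, and it is $n$-faithful over $Y$.

Suppose that a chain as in the statement exists, and let $y_i\in Y$ be the contraction of $\fp_i$. If $y_i\in Z_i$, then $y_i\in Z_i\setminus V(x_i)$, and its specialization $y_{i+1}$ lies in $Z_{i+1}$. By induction, $y_{n+1}\in Z_{n+1}$. This is impossible, because $\Spec A'$ maps into $U$.
\end{proof}

\begin{rem}
In part (1) we have $A'=A[a_ib_j\mid 0\leq i,j\leq m]$, where $b_1,\dots,b_m$ are indeterminates and $b_0$ is determined by $\sum a_ib_i=1$. The substitution $b_j=X^j/g$ of Remark~\ref{rem:kr}(b) maps $A'$ into any Kronecker function ring of $A$. That ring is a B\'ezout domain, so all its line bundles are trivial, whereas $A'$ retains the Chern classes of $A$.
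\end{rem}

\begin{thm}\label{thm:embed}
Let $k$ be a countable field, let $A$ be a finitely generated $k$-domain, and let $n\geq1$. There is a Pr\"ufer domain $R\supseteq A$ with $\dim R\leq n$ that has the following property.

If $P$ is a projective $A$-module of rank $r\leq n$ with $c_r(P)\cap[\Spec A]\neq0$, then $P\otimes_AR$ has no free direct summand of rank one.
\end{thm}

\begin{proof}
We construct $n$-faithful extensions $A=A_0\subseteq A_1\subseteq\cdots$ and put $R=\bigcup A_i$. At each step we apply one part of Lemma~\ref{lem:step}, either to the ideal generated by a pair of nonzero elements or to an $(n+1)$-tuple of elements. Each $A_i$ is countable. By a diagonal enumeration, we can arrange that every such pair and every such tuple from every $A_i$ is treated at some later step.

An invertible ideal stays invertible in a larger domain. So every nonzero two-generated ideal of $R$ is invertible, and $R$ is a Pr\"ufer domain. If $R$ had a chain of primes $\fp_0\subsetneq\dots\subsetneq\fp_{n+1}$, we could choose $x_i\in\fp_{i+1}\setminus\fp_i$ and contradict the step at which this tuple was treated. Hence $\dim R\leq n$.

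Finally, a surjection $P\otimes_AR\to R$ would be defined, and surjective, over some $A_i$. By Lemma~\ref{lem:chern}(1), the class $c_r(P\otimes_AA_i)\cap[\Spec A_i]$ would vanish. This contradicts the $n$-faithfulness of $A\subseteq A_i$.
\end{proof}

\begin{cor}\label{cor:powers}
Let $k$ be a countable field, of any characteristic and possibly algebraically closed, and let $n\geq1$. There are a Pr\"ufer domain $R\supseteq k$ of Krull dimension $n$ and an invertible ideal $I$ of $R$ such that
\[
\mu(I^m)=n+1\qquad\text{for every integer } m\neq0.
\]
\end{cor}

\begin{proof}
Let $\Spec A=J(\PP^n;T_0,\dots,T_n)$, where the $T_i$ are the homogeneous coordinates, and let $L$ be the pull-back of $\cO(1)$. By Lemma~\ref{lem:torsor}(2), the class $\gamma=c_1(L)^n\cap[\Spec A]$ generates an infinite cyclic group. Take $R$ as in Theorem~\ref{thm:embed}, and let $I$ be an ideal isomorphic to $L\otimes_AR$.

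For $m\neq0$ and $P=(L^{-m})^{\oplus n}$ we have
\[
c_n(P)\cap[\Spec A]=(-m)^n\gamma\neq0.
\]
So $(I^{-m})^{\oplus n}$ does not map onto $R$, that is, $\mu(I^m)>n$. Since $\dim R\leq n$, Lemma~\ref{lem:heit}(1) gives both $\mu(I^m)=n+1$ and $\dim R=n$.
\end{proof}

\begin{rem}
The domains constructed in this section have infinite transcendence degree over $k$. We do not know whether, in a Pr\"ufer domain of a function field, every finitely generated ideal has a positive power that is generated by two elements.
\end{rem}

\end{document}
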